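\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Extending $SU(n)$ and $U(n)$ representations]{Extending $SU(n)$ and $U(n)$ Representations over Three-Manifolds with Relative Second Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\textbf{Abstract}}
\medskip

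{\small
Let $M$ be a compact oriented three-manifold and $S$ a connected surface in its boundary. Cappell and Miller proved extension theorems for flat unitary bundles from $S$ to $M$ when the pair has no rational homology. Their method, which goes back to Gerstenhaber and Rothaus, requires $H_2(M,S;\Q)=0$. This paper gives extension theorems in which that group may have any dimension.

The count of $SU(n)$ extensions is refined, by means of $K$-theory, to an ideal $\I_n(M,S)$. This is computed for every pair and every $n$: it is the product of the images of an Alexander ideal of $M/S$ under the first $n-1$ Adams operations. Its augmentation recovers the number found by Cappell and Miller. When $n$ is a prime power it also has a torsion part, which can force every representation to extend although the homological count is zero. This happens for $n=p^e$ and all large primes $p$ if the tangent cone of the Alexander ideal has log canonical threshold greater than $e$. For equations in groups, the result extends a theorem of Klyachko and Thom to systems, to prime powers, and to deeper commutators.

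The arithmetic restriction cannot be dropped. For each $n\ge2$ that is not a prime power there is a pair for which all $SU(p)$ representations extend, for every prime $p$, while some $SU(n)$ representation does not.

The extension theorems are stated in \S1 and earlier work is discussed in \S2. The invariant is described in \S3, defined in \S4 and computed in \S5. Examples and counterexamples occupy \S6, and \S7 records what is left open.
}

\section{Applications to the extension of representations}

Throughout, $M$ is a compact, connected, oriented three-manifold and $S\ne\partial M$ is a non-empty, compact, connected subsurface of its boundary. The boundary may be disconnected, and $S$ may be one of its components. A representation of $\pi_1(S)$ \emph{extends} if it is the restriction of a representation of $\pi_1(M)$ into the same group. Put
$$
H=H_1(M,S;\Z),\qquad b=\dim H_2(M,S;\Q),\qquad T=\chi(S)-\chi(M).
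$$
Cappell and Miller \cite[Theorems 1.1 and 1.2]{CM} show that all $U(n)$ representations and all irreducible $SU(n)$ representations extend in two situations, both of which have $b=T=0$. Our concern is the case $b>0$.

The manifold $M$ is obtained from $S\times[0,1]$ by attaching $k$ one-handles and $m$ two-handles, with $k-m=T$. Thus
\begin{equation}\label{pres}
\pi_1(M)=\big(\pi_1(S)*F_k\big)/\langle\!\langle r_1,\dots,r_m\rangle\!\rangle ,
\end{equation}
where $F_k$ is free on $a_1,\dots,a_k$. The image $w_i\in F_k$ of $r_i$ is called its \emph{content}. The presentation complex of $\langle a_1,\dots,a_k\mid w_1,\dots,w_m\rangle$ is homotopy equivalent to $M/S$. Let
$$
J=(\partial w_i/\partial a_s)
$$
be the $m\times k$ matrix of Fox derivatives, with entries in $\Z[H]$, and let $E\subset \Z[H]$ be the ideal generated by its $m\times m$ minors. It is zero if $T<0$. Otherwise it is the $T$-th elementary ideal of $\pi_1(M/S)$, so it does not depend on the handles \cite[Chapter VII]{CF}. We call $E$ the \emph{Alexander ideal} of the pair.

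Let $\psi^j$ be the ring endomorphism of $\Z[H]$ given by $h\mapsto h^j$ for $h\in H$. For $n\ge2$ put $d_n=p$ if $n$ is a power of a prime $p$, and $d_n=1$ otherwise. With $I$ the augmentation ideal of $\Z[H/nH]$, put
$$
R_n=\Z[H/nH]\,/\,d_nI .
$$
An element of $\Z[H]$ vanishes in $R_n$ exactly when it has augmentation zero and, if $n$ is a power of $p$, also vanishes in $\F_p[H/nH]$.

\begin{thm}\label{main}
Let $n\ge2$. Suppose that there are $f_1,\dots,f_{n-1}\in E$ with
\begin{equation}\label{cond}
\psi^1(f_1)\,\psi^2(f_2)\cdots\psi^{n-1}(f_{n-1})\ne0\quad\text{in }R_n .
\end{equation}
\begin{enumerate}
\item[1.] Case $SU(n)$: Every representation $\phi:\pi_1(S)\to SU(n)$ extends.
\item[2.] Case $U(n)$: A representation $\phi:\pi_1(S)\to U(n)$ extends if and only if $\det\phi$ is trivial on the kernel of $H_1(S;\Z)\to H_1(M;\Z)$. In particular, all of them extend if $H_1(S;\Q)\to H_1(M;\Q)$ is injective.
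\end{enumerate}
\end{thm}

When $b=0$ the augmentation of $E$ is generated by the order of $H^2(M,S;\Z)$, so \eqref{cond} holds for every $n$. Thus Theorem \ref{main} contains both extension theorems of \cite{CM}. The next two theorems verify \eqref{cond} when $b>0$. The first uses only the cohomology ring. For $z\in H_2(M,S;\C)$, let $\omega_z(x,x')=\langle x\cup x',z\rangle$, a skew form on $H^1(M,S;\C)$.

\begin{thm}\label{cup}
Let $e\ge1$. In each of the following cases condition \eqref{cond} holds for $n=p^e$ and all sufficiently large primes $p$.
\begin{enumerate}
\item[1.] $b=1$, and $\omega_z$ has rank at least $e$ for $z\neq0$.
\item[2.] $b=2$, $e=1$, and $x\cup H^1(M,S;\Q)=H^2(M,S;\Q)$ for some $x\in H^1(M,S;\Q)$.
\item[3.] $b\ge1$ is arbitrary, and $\omega_z$ has rank at least $(e+1)b$ for every $z\ne0$.
\end{enumerate}
\end{thm}

The second is more general, and can apply when all cup products vanish. Choose a basis $t_1,\dots,t_\rho$ of $H/\text{torsion}$ and expand the elements of $E$ as power series in $y_i=t_i-1$. The non-zero homogeneous part of lowest degree of a series is its \emph{initial form}. Let $\fa\subset\Z[y_1,\dots,y_\rho]$ be the ideal generated by the initial forms so obtained, and let $\lct(\fa)$ be its log canonical threshold at the origin of $\C^\rho$.

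\begin{thm}\label{cone}
Let $b\ge1$ and $e\ge1$.
\begin{enumerate}
\item[1.] Suppose that $\fa$ contains homogeneous polynomials $g_0,\dots,g_{e-1}$ such that, for some monomial order, the leading term of $g_0\cdots g_{e-1}$ is an integer $N\neq 0$ times a square-free monomial. Then \eqref{cond} holds for $n=p^e$ and every prime $p$ not dividing $N$.
\item[2.] If $\lct(\fa)>e$, then \eqref{cond} holds for $n=p^e$ and all sufficiently large primes $p$.
\end{enumerate}
\end{thm}

These theorems have a consequence in every rank. Under any of their hypotheses, each flat special unitary bundle on $S$ extends over $M$ after a trivial flat bundle has been added to it.

For an example, let $P$ be the product of a circle with a torus having one boundary circle. Take any collection of disjoint, properly embedded arcs in $P$, each with exactly one end in a disk $D\subset\partial P$. Let $M$ be their exterior and $S=D\cap M$, so that $\pi_1(S)$ is free on the meridians. Then $M/S\simeq P$ and $b=2$. The presentation $\langle a_1,a_2,a_3\mid[a_1,a_2],[a_2,a_3]\rangle$ shows that $y_2y_3\in E$. Hence, however the arcs are knotted and for every prime $p$, the meridians may be sent to arbitrarily prescribed elements of $SU(p)$.

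The last theorem shows that the restriction to prime powers is needed, and that it is not enough for $E$ to be non-zero.

\begin{thm}\label{sharp}
\begin{enumerate}
\item[1.] Let $n\ge2$ not be a prime power. There is a pair $(M,S)$ satisfying the hypothesis of Theorem \ref{cone}, part 1, with $e=N=1$, for which some $SU(n)$ representation does not extend.
\item[2.] There is a pair $(M,S)$ with $b=4$, with $E\neq0$, and with $x\cup H^1(M,S;\Q)=H^2(M,S;\Q)$ for some $x$, such that for every $n\ge2$ some $SU(n)$ representation does not extend.
\end{enumerate}
In both cases $M$ may be taken to be a handlebody.
\end{thm}

\section{Historical background on extensions and equations}

By \eqref{pres}, to extend $\phi$ is to solve $m$ equations in $k$ unknowns, with constants supplied by $\phi$. Gerstenhaber and Rothaus \cite{GR} proved by a degree argument that such a system has a solution in any compact connected Lie group if its matrix of exponent sums has rank $m$. This is the condition $b=0$, so that case of Theorem \ref{main} is theirs. Cappell and Miller \cite{CM} interpret the degree, for $T=0$, as an invariant of Casson type. They find that
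$$
|\lambda_{SU(n)}(M,S)|=|H^2(M,S;\Z)|^{\,n-1}
$$
if $b=0$, and that the invariant vanishes if $b>0$. For $T>0$ they construct a homology class, which also vanishes if $b>0$ (see \S4). The degree argument was applied to two-complexes by Fr\o yshov \cite{Fr}, and to ribbon homology cobordisms by Daemi, Lidman, Vela-Vick and Wong \cite{DLVW}.

Two earlier results treat $b=1$, and both need a non-zero cup product. Fr\o yshov \cite{Fr} constructs $SO(3)$ representations which have a prescribed Stiefel--Whitney class and are trivial on certain loops. The closest work to ours is that of Klyachko and Thom \cite{KT}. Write $\gamma_1=F_2$ and $\gamma_{i+1}=[F_2,\gamma_i]$. They prove that one equation in two unknowns, with constants in $SU(p)$, has a solution in $SU(p)$ if its content is congruent to $[a_1,a_2]^\ell$ modulo $\gamma_3$ and the prime $p$ does not divide $\ell$. The idea of dividing the unknowns by the center, in order to expose a torsion obstruction, is taken from their paper. They detect the obstruction in mod $p$ cohomology, using the $p$-local homotopy type of $PU(p)$, and they raise the problem of words lying deeper in the lower central series. We use $K$-theory, in which conjugation acts diagonally on the generators and the whole computation reduces to Fox calculus.

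More is known for two related problems. For word maps without constants, Elkasapy and Thom \cite{ET} develop a method of Got\^o \cite{Go} to obtain surjectivity on $SU(n)$, for many $n$, from the class of the word in the free metabelian group. If solutions are allowed in an arbitrary overgroup, Nitsche and Thom \cite{NT} solve every system over a Connes-embeddable group whose presentation complex has a covering with no second homology. A recent preprint \cite{OAI} announces solutions in an overgroup for systems with $b=0$ over any group. A solution in an overgroup does not give a flat bundle of the prescribed rank. Indeed, the pair constructed for Theorem \ref{sharp}, part 2, has $M/S$ aspherical, and so satisfies the hypothesis of \cite{NT}.

Finally, the condition on $\fa$ that arises for $n=p$ in Lemma \ref{frob} is the one appearing in Fedder's criterion for $F$-purity of a hypersurface \cite{Fe}. Its relation to the log canonical threshold is due to Hara, Watanabe and Yoshida, and is quoted from \cite{MTW}.

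\section{Results on the $K$-theoretic invariants}

Fix $n\ge2$ and write $G=SU(n)$. A \emph{system} is a list $r=(r_1,\dots,r_m)$ of elements of $G*F_k$. A \emph{solution} is a point $u\in G^k$ with $r_i(u)=1$ for all $i$. Let $X$ be the presentation complex of the contents $w_1,\dots,w_m\in F_k$. The objects $H$, $b$, $J$, $E$, $R_n$ and $\fa$ are defined as in \S1, with $X$ in place of $M/S$. In \S4 we attach to each system an ideal $\I_n(r)\subset R_n$.

\begin{thm}\label{inv}
For every system $r$:
\begin{enumerate}
\item If $\I_n(r)\ne0$, then $r$ has a solution in $SU(n)$.
\item The ideal $\I_n(r)$ depends only on the contents $w_1,\dots,w_m$.
\item It is given by
$$
\I_n(r)=\psi^1(E)\,\psi^2(E)\cdots\psi^{n-1}(E)\,R_n .
$$
\item Its augmentation is generated by $|H^2(X;\Z)|^{n-1}$ if $b=0$, and is zero if $b>0$.
\end{enumerate}
\end{thm}

For the system given by \eqref{pres} and a representation $\phi$, part (3) shows that the ideal depends neither on $\phi$ nor on the handles. It may therefore be written $\I_n(M,S)$. By part (4) it refines $|\lambda_{SU(n)}(M,S)|$.

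The proofs of Theorems \ref{cup} and \ref{cone} use only the complex $X$, so they give solutions of arbitrary systems. Even for one equation in two unknowns this goes beyond \cite{KT}, where part 1 below is proved for $SU(p)$ and part 2 with $\gamma_3$ in place of $\gamma_4$.

\begin{cor}\label{two}
Let $w\in F_2$.
\begin{enumerate}
\item[1.] If $w\equiv[a_1,a_2]^\ell$ modulo $\gamma_3$ and $p$ is a prime not dividing $\ell$, then every equation with content $w$ and constants in $SU(p)$, or in $SU(p^2)$, has a solution in that group.
\item[2.] If $w\notin\gamma_4$, then for all large primes $p$ every equation with content $w$ and constants in $SU(p)$ has a solution in $SU(p)$. Every equation with content $w$ over a finite group has a solution in a finite overgroup.
\end{enumerate}
\end{cor}

\section{Construction of the invariants}

Evaluation of a system gives a map $G^k\to G^m$, and the solutions form the fiber over the identity. The cycle of \cite{CM} is obtained by Poincar\'e duality from the pull-back of the top cohomology class under such a map. Since $H^*(G;\Z)$ is an exterior algebra on primitive classes, the coefficients of this pull-back are products of $m\times m$ minors of the matrix of exponent sums. They all vanish when $b>0$. We therefore pass to a quotient of $G^k$.

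Let $\mu_n$ be the group of $n$-th roots of unity, identified with the center of $G$, and put $A=\Hom(H,\mu_n)$. This finite group acts on $G^k$ by $(\alpha u)_s=\alpha(a_s)u_s$. The action is free because the $a_s$ generate $H$. If the content of a word $v\in G*F_k$ represents $h\in H$, then
\begin{equation}\label{equiv}
v(\alpha u)=\alpha(h)\,v(u).
\end{equation}
Each $w_i$ is trivial in $H$, so evaluation descends to a map
$$
W:\ Y=G^k/A\longrightarrow G^m .
$$

We use $\Z/2$-graded complex $K$-theory. The exterior power $\Lambda^j:G\to U(\Lambda^j\C^n)$ defines a class $\beta_j\in K^1(G)$, and $K^*(G)$ is the exterior algebra over $\Z$ on $\beta_1,\dots,\beta_{n-1}$ \cite{Ho}. For a map $f$ into $G$, write $\beta_j(f)=f^*\beta_j$. For pointwise products,
\begin{equation}\label{prim}
\beta_j(ff')=\beta_j(f)+\beta_j(f').
\end{equation}
Let $\Omega\in K^*(G^m)$ be the product of all $m(n-1)$ generators, and define
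$$
\kappa(r)=W^*\Omega=\prod_{j=1}^{n-1}\prod_{i=1}^m\beta_j(r_i)\ \in K^*(Y).
$$

\begin{lem}\label{support}
The class $\kappa(r)$ depends only on the contents. It is zero if $r$ has no solution.
\end{lem}

\begin{proof}
Move each constant to $1$ along a path in $G$. By \eqref{equiv} this gives a homotopy of maps $Y\to G^m$, which proves the first claim.

If there is no solution, then $m\geq1$ and the compact image of $W$ lies in the complement $B$ of a small open ball in $G^m$. It suffices to show that $\Omega|_B=0$. By \eqref{prim}, the Chern characters of the factors of $\Omega$ are primitive. The ring $H^*(G^m;\Q)$ is the exterior algebra on its primitive subspace, which has dimension $m(n-1)$. So $\mathrm{ch}\,\Omega$ lies in the top degree and restricts to zero on $B$. As $H^*(B;\Z)$ is torsion-free, the Chern character is injective on $K^*(B)$.
\end{proof}

\noindent\textbf{Coefficients.} For $h\in H$ let $L_h$ be the line bundle on $Y$ obtained by dividing $G^k\times\C$ by the action $\alpha(u,z)=(\alpha u,\alpha(h)^{-1}z)$. The rule $h\mapsto L_h$ defines a ring homomorphism
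$$
\iota:\Z[H/nH]\longrightarrow K^0(Y).
$$
Since $H/nH$ is the dual group of $A$, this is the natural map from the representation ring $R(A)=K_A^0(\mathrm{pt})$ to $K_A^0(G^k)=K^0(Y)$. We need to know that it does not lose too much. The ring $K^*(PU(p^e))$ was studied by Petrie \cite{Pe}; the fact required here has a short direct proof.

\begin{lem}\label{kernel}
The kernel of $\iota$ is contained in $d_nI$. Hence the projection $\Z[H/nH]\to R_n$ factors through the image of $\iota$.
\end{lem}

\begin{proof}
Taking ranks shows that $\ker\iota\subset I$. It remains to show that $\ker\iota\subset pR(A)$ when $n$ is a power of $p$.

For a compact $A$-space $Z$, let $\mathcal K^*(Z)=\widetilde K_A^*(Z_+\wedge(S^1\cup_pe^2))$ be its equivariant $K$-theory mod $p$. This is a module over $K^0_A(Z)$, and $\mathcal K^0(\mathrm{pt})=R(A)/p$. It is annihilated by $p$. Indeed, $p$ times the identity of the Moore space is stably trivial for odd $p$, and for $p=2$ it factors stably through the Hopf map, which acts as zero because $K^{-1}(\mathrm{pt})=0$; see \cite{AT}. If $\xi$ is a complex $A$-vector bundle over $Z$, the Thom isomorphism \cite{Se} shows that the kernel of $\mathcal K^*(Z)\to\mathcal K^*(S(\xi))$ is $\lambda_{-1}(\xi)\,\mathcal K^*(Z)$. So this map is injective if $\lambda_{-1}(\xi)$ is divisible by $p$.

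Let $A$ act on $\C^n$ by scalars, through a character $\eta:A\to\mu_n$. Let $V_i$ be the space of orthonormal $i$-frames. Then $V_0$ is a point, and $V_{n-1}$ is $G$ with $A$ acting by multiplication by $\eta$. The space $V_{i+1}$ is the sphere bundle of the orthogonal complement $\xi_i$ of the frame, a bundle of rank $n-i$ over $V_i$. The frame vectors are equivariant sections, so $[\xi_i]=n\eta-i$ and
$$
\sum_j\lambda^j(\xi_i)\,t^j=(1+\eta t)^n(1+t)^{-i}.
$$
In $(R(A)/p)[[t]]$ we have $(1+\eta t)^n=1+\eta^nt^n=(1+t)^n$. Thus $\lambda^j(\xi_i)\equiv\binom{n-i}{j}$ modulo $p$, and $\lambda_{-1}(\xi_i)\equiv(1-1)^{n-i}=0$.

It follows that $\mathcal K^*(Z)\to\mathcal K^*(Z\times G)$ is injective for every $Z$. Apply this to each of the $k$ factors of $G^k$ in turn. Then $R(A)\to\mathcal K^0(G^k)$ has kernel exactly $pR(A)$. This map factors through $\iota$.
\end{proof}

Now let $\sigma:Y\times G^k\to Y$ be the translation map $\sigma([u],v)=[vu]$. By the K\"unneth theorem, $K^*(Y\times G^k)$ is a free $K^*(Y)$-module on the exterior monomials in the classes
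$$
\beta_{s,j}=\beta_j(v_s),\qquad 1\le s\le k,\quad 1\le j\le n-1 .
$$
Expand $\sigma^*\kappa(r)$ in this basis, and take the coefficients of the monomials of length $m(n-1)$. Formula \eqref{coef} below shows that they lie in the image of $\iota$. We define $\I_n(r)$ to be the ideal generated by their images in $R_n$, which are well defined by Lemma \ref{kernel}.

\section{Proof of theorems \ref{inv}, \ref{main}, \ref{cone} and \ref{cup}}

The computation rests on the effect of conjugation on the classes $\beta_j$.

\begin{lem}\label{conj}
Let $Z=G^k\times G^k$, with $A$ acting on the first factor only. Let $f,g:Z\to G$ be continuous, with $f(\alpha z)=f(z)$ and $g(\alpha z)=\alpha(h)g(z)$ for some $h\in H$. Then
$$
\beta_j(gfg^{-1})=L_h^{\,j}\,\beta_j(f)\quad\text{in }K^1(Y\times G^k).
$$
\end{lem}

\begin{proof}
A vector bundle with an automorphism defines a class in $K^1$. The left side is the class of the trivial bundle $\Lambda^j\C^n$ with the automorphism $\Lambda^j(gfg^{-1})$. The right side is the class of $\Lambda^j\C^n\otimes L_h^j$ with the automorphism $\Lambda^jf\otimes1$. Since $\Lambda^jg(\alpha z)=\alpha(h)^j\Lambda^jg(z)$, the map $\Lambda^jg$ descends to an isomorphism from the second bundle to the first. It intertwines the two automorphisms.
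\end{proof}

\noindent\textbf{Proof of theorem \ref{inv}.} By Lemma \ref{support} we may compute with $r_i=w_i$. For $w\in F_k$, define
$$
D_w(u,v)=w(vu)\,w(u)^{-1}.
$$
By \eqref{equiv} this is a map $Y\times G^k\to G$. It satisfies
$$
D_{a_s}=v_s,\qquad D_{ww'}=D_w\cdot w(u)\,D_{w'}\,w(u)^{-1}.
$$
By \eqref{prim} and Lemma \ref{conj},
$$
\beta_j(D_{ww'})=\beta_j(D_w)+L_w^{\,j}\,\beta_j(D_{w'}).
$$
A crossed homomorphism on a free group is expressed in terms of its values on the generators by the Fox derivatives. Therefore
$$
\beta_j(D_{w_i})=\sum_{s=1}^k\iota\psi^j(J_{is})\,\beta_{s,j}.
$$
Now $w_i(vu)=D_{w_i}\cdot w_i(u)$, and the last factor is itself defined on $Y$. Hence
$$
\sigma^*\kappa(r)=\prod_{j=1}^{n-1}\prod_{i=1}^m\Big(\beta_j(w_i)+\sum_{s=1}^k\iota\psi^j(J_{is})\,\beta_{s,j}\Big),\qquad \beta_j(w_i)\in K^1(Y).
$$
The terms of length $m(n-1)$ are those containing no factor $\beta_j(w_i)$. For a set $Q$ of $m$ columns, let $J_Q$ be the corresponding square submatrix of $J$. For such sets $Q_1,\dots,Q_{n-1}$, the coefficient of $\prod_j\prod_{s\in Q_j}\beta_{s,j}$ is
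\begin{equation}\label{coef}
\iota\Big(\prod_{j=1}^{n-1}\psi^j(\det J_{Q_j})\Big),
\end{equation}
and no other monomial of that length occurs. The $Q_j$ vary independently, and the minors generate $E$. This proves (3).

Parts (1) and (2) follow from Lemma \ref{support}. The augmentation of $J$ is the cellular coboundary $C^1(X)\to C^2(X)$, which presents $H^2(X;\Z)$. Its $m\times m$ minors generate the ideal $|H^2(X;\Z)|\,\Z$ if this group is finite, and vanish otherwise. This gives (4). \qed

\medskip
\noindent\textbf{Proof of theorem \ref{main}.} For $SU(n)$, apply $\phi$ to the constants in \eqref{pres} and use parts (1) and (3) of Theorem \ref{inv}.

For $U(n)$ the condition on $\det\phi$ is clearly necessary. If it holds then, since $U(1)$ is divisible, $\det\phi$ extends to a character $\delta$ of $\pi_1(M)$. Choose $z_s\in U(1)$ with $z_s^n=\delta(a_s)$, and look for an extension with $a_s\mapsto z_su_s$ and $u_s\in SU(n)$. Write each constant as a scalar times an element of $SU(n)$. The $i$-th relation becomes $\zeta_ir_i'(u)=1$, where $\zeta_i$ is a scalar and $r_i'\in SU(n)*F_k$ has content $w_i$. Taking determinants gives $\zeta_i^n=\delta(r_i)=1$. So this is a system over $SU(n)$ with the same contents, and it has a solution. The last assertion holds because $H_1(S;\Z)$ is torsion-free. \qed

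\medskip
We turn to the verification of \eqref{cond}. Let $\fa_p$ be the image of $\fa$ in $\F_p[y]$, and let $\fm=(y_1,\dots,y_\rho)$. If $Q$ is a power of $p$ and $\mathfrak b\subset\F_p[y]$ is an ideal, let $\mathfrak b^{[Q]}$ be the ideal generated by the $Q$-th powers of its elements.

\begin{lem}\label{frob}
Condition \eqref{cond} holds for $n=p^e$ if
\begin{equation}\label{fedder}
\prod_{v=0}^{e-1}\big(\fa_p^{[p^v]}\big)^{(p-1)p^{e-1-v}}\not\subset\fm^{[n]} .
\end{equation}
For $e=1$ this reads $\fa_p^{\,p-1}\not\subset\fm^{[p]}$.
\end{lem}

\begin{proof}
Since $t_i^n-1\equiv y_i^n$ modulo $p$, expansion in the $y_i$ gives a ring homomorphism $R_n\to\F_p[y]/\fm^{[n]}$. Let $f\in E$ have initial form $g$, and let $j=cp^v$ with $p\nmid c$. Modulo $p$ we have $\psi^j(y_i)=(1+y_i^{p^v})^c-1$, so
$$
\psi^j(f)\equiv c^{\deg g}\,g^{p^v}+\text{terms of higher degree}.
$$
Exactly $(p-1)p^{e-1-v}$ of the integers $1\le j<n$ have $p$-adic valuation $v(j)=v$. The left side of \eqref{fedder} is therefore generated by the products $\prod_jg_j^{\,p^{v(j)}}$, with $g_j$ the initial form of some $f_j\in E$. Choose such a product outside $\fm^{[n]}$. That ideal is homogeneous, so $\prod_j\psi^j(f_j)$ is also non-zero modulo $\fm^{[n]}$.
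\end{proof}

\noindent\textbf{Proof of theorem \ref{cone}.} In part 1, the left side of \eqref{fedder} contains $(g_0\cdots g_{e-1})^{(p-1)p^{e-1}}$. Its leading coefficient is non-zero modulo $p$, and each exponent in its leading monomial is at most $(p-1)p^{e-1}<n$. So it is not in the monomial ideal $\fm^{[n]}$.

For part 2, note that $b\geq1$ gives $\fa\subset(y_1,\dots,y_\rho)$. We use the following result \cite[Introduction and \S3]{MTW}. For a non-zero ideal $\fa\subset(y_1,\dots,y_\rho)\Z[y]$, let $\nu_p(Q)$ be the largest $N$ with $\fa_p^N\not\subset\fm^{[Q]}$. Then $c_p=\lim_{i\to\infty}\nu_p(p^i)/p^i$ exists for large $p$, and $c_p\to\lct(\fa)$ as $p\to\infty$.

Let $\fa$ have $g$ generators. By the pigeonhole principle, for $N\geq 1$ and every power $Q$ of $p$,
\begin{equation}\label{pigeon}
\fa_p^{\,Q(N+g)}\subset\big(\fa_p^{[Q]}\big)^N=\big(\fa_p^N\big)^{[Q]}.
\end{equation}
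Suppose that \eqref{fedder} fails for $n=p^e$. Applying \eqref{pigeon} to each factor gives $\fa_p^N\subset\fm^{[n]}$, with
$$
N=\sum_{v=0}^{e-1}p^v\big((p-1)p^{e-1-v}+g\big)\le en+\frac{gn}{p-1}.
$$
By \eqref{pigeon} again, $\nu_p(nQ)<Q(N+g)$ for all $Q$. Hence $c_p\le(N+g)/n\le e+2g/(p-1)$. Since $c_p\to\lct(\fa)>e$, this can happen for only finitely many $p$. \qed

\medskip
\noindent\textbf{Proof of theorem \ref{cup}.} Put the augmentation of $J$ in Smith normal form by integral row and column operations. These do not change $E$. The expansion of $J$ then has the form
$$
\begin{pmatrix}D+O(y)&O(y)\\ O(y)&B(y)+O(y^2)\end{pmatrix},
$$
where $D$ is a non-singular integer matrix of size $m-b$ and $B(y)$ is a $b\times\rho$ matrix of linear forms. Consider a minor using the first $m-b$ columns and $b$ others. It has no terms of degree less than $b$, and its part of degree $b$ is $\det D$ times the corresponding minor of $B$. So $\fa$ contains $\det D$ times each $b\times b$ minor of $B$.

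Regard the $y_i$ as coordinates on $H^1(X;\C)=\Hom(H,\C)$. For $x\in H^1(X;\C)$, the substitution $y=\epsilon x$ turns $J$ into the coboundary with coefficients in the local system $\C[\epsilon]/(\epsilon^2)$ of holonomy $1+\epsilon x$. Thus $B(x)$ is the connecting homomorphism $H^1(X;\C)\to H^2(X;\C)$ of this extension of $\C$ by $\C$. That is, up to sign it is cup product with $x$.

In case 1, the entries of $B$ span a space of linear forms whose dimension is the rank of $\omega_z$. By row reduction, $\fa$ contains $e$ linear forms with distinct leading variables. Theorem \ref{cone}, part 1, applies.

In case 2, choose rational classes $x_1,x_2$ such that $x\cup x_1$ and $x\cup x_2$ form a basis of $H^2(X;\Q)$. Using this basis, put $g(y)=\det(y\cup x,\,y\cup x_2)$. This is a rational combination of minors of $B$, so a non-zero multiple of it lies in $\fa$. Since $x\cup x=0$,
$$
g(sx+tx_1)=-t(s+ct)\quad\text{for some }c\in\Q .
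$$
So a rational linear substitution carries $g$ to a product of two distinct variables. Linear substitutions over $\F_p$ carry $p$-th powers of variables to combinations of $p$-th powers of variables. Hence $g^{p-1}\notin\fm^{[p]}$ for large $p$, and Lemma \ref{frob} applies.

In case 3, the common zero set of the minors of $B$ is the cone $\bigcup_{z\ne0}\ker\omega_z$. Its dimension is at most $(b-1)+\rho-(e+1)b$. A general linear subspace of dimension $eb+1$ therefore meets it only at the origin. On this subspace the minors are forms of degree $b$ with no common non-trivial zero. Blowing up the origin is a log resolution of their ideal, and shows that its threshold is $(eb+1)/b$. The threshold does not increase on passing to a smaller ideal or on restricting to a linear subspace \cite[Theorem 9.5.1]{La}. So $\lct(\fa)>e$, and Theorem \ref{cone}, part 2, applies. \qed

\medskip
\noindent\textbf{Proof of corollary \ref{two}.} If $w\notin\gamma_2$ then $b=0$, and \eqref{cond} holds for all $n$. Suppose that $w\in\gamma_2$. The module $\gamma_2/[\gamma_2,\gamma_2]$ is free over $\Z[t_1^{\pm1},t_2^{\pm1}]$ on $[a_1,a_2]$. If $w$ represents $\Delta\cdot[a_1,a_2]$, then $E=\Delta\cdot(y_1,y_2)$.

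If $w\equiv[a_1,a_2]^\ell$ modulo $\gamma_3$ with $\ell\neq0$, then $\Delta$ has constant term $\ell$, so $\ell y_1,\ell y_2\in\fa$. Theorem \ref{cone}, part 1, applies with $e=1$ and with $e=2$. If $w\in\gamma_3\setminus\gamma_4$, the initial form $g$ of $\Delta$ is linear. By symmetry we may assume that it involves $y_1$. Then $gy_2\in\fa$ has lexicographic leading monomial $y_1y_2$, and the same theorem applies with $e=1$. In each case Theorem \ref{inv} gives a solution.

The passage to finite groups is that of \cite{GR}. Embed the finite group in $SU(p)$ for a large prime $p$ and solve the equation there. The group and the solution generate a finitely generated linear group. This is residually finite, so it has a finite quotient into which the original group injects. \qed

\section{Realization, examples for $T>0$, and proof of theorem \ref{sharp}}

Every system of equations is the extension problem of some three-manifold. Our convention is $[a,c]=aca^{-1}c^{-1}$.

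\begin{lem}\label{real}
For $1\le i\le m$ let $r_i=g_{i1}x_{i1}\cdots g_{il_i}x_{il_i}$, with $l_i\ge1$, $g_{ij}\in G$ and $x_{ij}\in\{a_1^{\pm1},\dots,a_k^{\pm1}\}$. There is a pair $(M,S)$, depending only on the letters $x_{ij}$ and with $M$ a handlebody, and a representation $\phi:\pi_1(S)\to G$, for which \eqref{pres} gives the system $r$.
\end{lem}

\begin{proof}
Let $D$ be a disk, and attach $k$ orientable one-handles to $D\times[0,1]$ along $D\times1$. In the resulting upper surface choose $k$ disjoint arcs with ends on $\partial D\times1$, the $s$-th running once over the $s$-th handle. Take an oriented parallel copy of the appropriate arc for each letter $x_{ij}$. For each constant $g_{ij}$ attach a band to $D$, preserving orientability, from the end of the arc of the cyclically preceding letter to the start of the arc of $x_{ij}$. Let $S$ be the union of $D$ and the bands. Then $\pi_1(S)$ is free on the bands, and we let $\phi$ send each band to its constant.

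The arcs and the cores of the bands form $m$ disjoint simple closed curves on top of the union of $S\times[0,1]$ and the one-handles. Attach two-handles along them to obtain $M$, and identify $S$ with $S\times0$. The relations are as required. Each curve passes once over a thickened band that no other curve meets. So each two-handle cancels a one-handle, and $M$ is a handlebody.
\end{proof}

\begin{example}
For the contents $[a_1,a_2],[a_2,a_3],\dots,[a_{k-1},a_k]$, the first $k-1$ columns of $J$ form a triangular matrix with determinant $\pm y_2\cdots y_k$. Here $T=1$, and $b=k-1$ is arbitrarily large. For the single content $[\cdots[[a_1,a_2],a_3],\dots,a_k]$, the first entry of $J$ is $\pm y_2\cdots y_k$, and all cup products vanish if $k\ge3$. For any pair with either set of contents, every $SU(p)$ representation extends, for every prime $p$. For the handlebodies of Lemma \ref{real} the map $H_1(S;\Q)\to H_1(M;\Q)$ has a kernel of dimension $b$, so some $U(1)$ representations do not extend.
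\end{example}

To construct systems without solutions we use the conjugacy class that occurs in Got\^o's method \cite{Go}. Let $\zeta=\exp(2\pi\sqrt{-1}/n)$, and let $C\subset G$ be the set of $c$ that are conjugate to $\zeta c$. The spectrum of such a $c$ is a coset of $\mu_n$. Hence $c$ has distinct eigenvalues, $c^n=(-1)^{n-1}$, and $\tr c^j=0$ unless $n$ divides $j$. The set $C$ is a compact manifold on which $\mu_n$ acts freely. Let $\fg$ be the Lie algebra of $G$. The density statement in the next proof is a continuous analogue of the theorem of Maurer and Rhodes on finite simple groups \cite{MR}.

\begin{lem}\label{nosol}
Let $X_1,\dots,X_l:C^d\to\fg$ be continuous and $\mu_n^d$-invariant, and let $\nu(1),\dots,\nu(l)\in\{1,\dots,d\}$. Suppose that the functions
$$
\tr\big(X_i(c)\,c_{\nu(i)}^{\,j}\big),\qquad 1\le i\le l,\quad 1\le j\le n-1,
$$
have no common zero on $C^d$. Then some system in unknowns $c_s,a_s,a_i'$, with contents $[a_s,c_s]$ for $1\le s\le d$ and $[a_i',c_{\nu(i)}]$ for $1\le i\le l$, has no solution in $G$. If the $X_i$ are constant, each equation can be taken to say that one of these commutators equals a constant.
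\end{lem}

\begin{proof}
Let $\mathcal F$ be the real span of the maps $c\mapsto\Ad_{v(c)}U$, where $U\in\fg$ and $v$ is a word in $c_1,\dots,c_d$ with constants. It contains the constant maps, and it is stable under pointwise application of $\Ad_g$, for $g\in G$, and of $\Ad_{c_s}$. The adjoint representation is absolutely irreducible, so the $\Ad_g$ span $\mathrm{End}_\R(\fg)$. Hence $\mathcal F$ is stable under multiplication by each matrix entry of $\Ad_{c_s}$. These entries separate the points of $C^d/\mu_n^d$. By the Stone--Weierstrass theorem, $\mathcal F$ is dense among the invariant continuous maps $C^d\to\fg$.

The hypothesis is an open condition, so we may assume that each $X_i$ is a finite sum $\sum_\tau\Ad_{v_{i\tau}}U_{i\tau}$. For constant $X_i$ use a single term with $v=1$. The word
$$
\theta_i=\prod_\tau v_{i\tau}\exp(\epsilon U_{i\tau})\,v_{i\tau}^{-1}
$$
has trivial content, and $\theta_i(c)=1+\epsilon X_i(c)+O(\epsilon^2)$ uniformly on $C^d$. Consider the system
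$$
[a_s,c_s]=\zeta,\qquad [a_i',c_{\nu(i)}]=\theta_i(c).
$$
In a solution, $c\in C^d$ and $\theta_i(c)c_{\nu(i)}$ is conjugate to $c_{\nu(i)}$. Thus, for all $i$ and $j$,
$$
0=\tr\big((\theta_i(c)c_{\nu(i)})^j\big)-\tr c_{\nu(i)}^{\,j}=\epsilon j\,\tr\big(X_i(c)c_{\nu(i)}^{\,j}\big)+O(\epsilon^2).
$$
By compactness of $C^d$, this is impossible for small $\epsilon>0$.
\end{proof}

\noindent\textbf{Proof of theorem \ref{sharp}, part 1.} We apply Lemma \ref{nosol} with $d=l=2$ and $\nu(i)=i$. The contents are $[a_i,c_i]$ and $[a_i',c_i]$ for $i=1,2$. The minor of $J$ on the columns $a_1,c_1,a_2,c_2$ is $\pm(a_1'-1)(c_1-1)(a_2'-1)(c_2-1)$, a square-free monomial in the $y$'s. By Lemma \ref{real} it remains only to find $X_1$ and $X_2$. They come from obstruction theory, much as in \"Ozaydin's work on the topological Tverberg problem \cite{Oz}. Write $n=n_1n_2$ with $n_1,n_2\ge2$ coprime.

Suppose first that $n_1,n_2\ge3$. Let $\xi\in\mu_n$ act on $S^3\subset\C^2$ by $(\xi^{n_1},\xi^{n_2})$, and form the associated $S^3$-bundle over $B\mu_n=B\mu_{n_1}\times B\mu_{n_2}$. Each $\mu_{n_i}$ fixes a point of $S^3$, so the bundle has a section over $B\mu_{n_1}\vee B\mu_{n_2}$. The product has no integral homology relative to the wedge, by the K\"unneth formula. The coefficient systems $\pi_i(S^3)$ are constant, because $\mu_n$ acts through the connected group $U(2)$. So the section extends over $B\mu_n$. Pulling it back to $C/\mu_n$ gives functions $f_{n_1},f_{n_2}:C\to\C$ with no common zero and with $f_j(\xi c)=\xi^jf_j(c)$. Put
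$$
X_1=\sum_{j\in\{n_1,n_2\}}\big(f_j(c_1)\,c_1^{-j}-\overline{f_j(c_1)}\,c_1^{\,j}\big),\qquad X_2=0 .
$$
Then $X_1$ is invariant, skew-Hermitian and traceless. Since $n_1\neq n_2$ and both are at most $n/3$, we have $\tr(X_1c_1^j)=nf_j$ for $j=n_1,n_2$. So the hypothesis of Lemma \ref{nosol} holds.

Otherwise $n=2q$ with $q\ge3$ odd. Let $(\xi_1,\xi_2)\in\Gamma=\mu_n^2$ act on $S^3\subset\C\oplus\R\oplus\R$ by $(\xi_1^2,\xi_1^q,\xi_2^q)$. Write $\Gamma=\Gamma_1\times\Gamma_2$ with $\Gamma_1=\mu_2^2$ and $\Gamma_2=\mu_q^2$. The subgroup $\Gamma_1$ fixes a point, so the associated bundle over $B\Gamma$ has a section over $B\Gamma_1$. A reflection of $S^3$ is homotopic to inversion of quaternions. Hence $\Gamma$ acts on $\pi=\pi_i(S^3)$ through the determinant, which is trivial on $\Gamma_2$ and non-trivial on $\Gamma_1$.

The restriction $H^*(\Gamma;\pi)\to H^*(\Gamma_1;\pi)$ is onto, since the projection to $\Gamma_1$ splits it. A central element of $\Gamma$ acts on $\pi$ by $-1$, so $2$ annihilates $H^*(\Gamma;\pi)$. As $\Gamma_1$ has odd index, the transfer shows that the restriction is also injective. Thus $H^*(B\Gamma,B\Gamma_1;\pi)=0$, and the section extends. We obtain an equivariant map $(f_0,f_1,f_2):C^2\to S^3$. The matrices $c_i^q$ are skew-Hermitian, because $c_i^{2q}=-1$. Put
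$$
X_1=f_0\,c_1^{-2}-\overline{f_0}\,c_1^2+f_1\,c_1^q,\qquad X_2=f_2\,c_2^q .
$$
These are invariant maps to $\fg$, and
$$
\tr(X_1c_1^2)=nf_0,\qquad\tr(X_1c_1^q)=-nf_1,\qquad\tr(X_2c_2^q)=-nf_2 .
$$
Again there is no common zero. \qed

\medskip
\noindent\textbf{Proof of theorem \ref{sharp}, part 2.} Take $d=1$ and $l=3$. Let $X_1,X_2,X_3$ be $\sqrt{-1}$ times the Pauli matrices, placed in the upper left $2\times2$ block. Suppose that $c\in C$ has $\tr(X_ic^j)=0$ for all $i$ and $1\le j<n$. The same holds for $j=0$. The projection onto each eigenline of $c$ is a polynomial in $c$ of degree less than $n$, so $\langle X_iv,v\rangle=0$ for every eigenvector $v$. But
$$
\sum_{i=1}^3|\langle X_iv,v\rangle|^2=\big(|v_1|^2+|v_2|^2\big)^2 ,
$$
and the eigenvectors span $\C^n$, a contradiction.

Lemma \ref{nosol} now gives constants $g_i\in SU(n)$ for which the four equations $[a_i,c]=g_i$ have no solution. The letters are the same for every $n$, so Lemma \ref{real} gives a single pair $(M,S)$. The space $M/S$ is homotopy equivalent to the product of a circle with a wedge of four circles. So $b=4$, cup product with the class dual to $c$ is onto, and $(c-1)^4\in E$. \qed

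\section{Remaining questions}

All the new cases of Theorem \ref{main} have $T>0$. Indeed, if $T=0$ and $b>0$ then $H$ is infinite, and the identity $\sum_sJ_{is}(a_s-1)=0$ forces $E=0$.

Condition \eqref{cond} is sufficient for extension, and we do not claim that it is necessary. The first undecided case lies between Theorem \ref{cup} and Theorem \ref{sharp}. If cup product with one class maps $H^1(M,S;\Q)$ onto $H^2(M,S;\Q)$, then all $SU(p)$ representations extend for large $p$ when $b\le2$, and this can fail when $b=4$. We do not know what happens when $b=3$.

\end{document}
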